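# Universal softening of the collective modes of two-species Bose-Einstein condensates at a Josephson barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repulsive barrier turns the dipole oscillations of a trapped condensate into slow Josephson oscillations. Hydrodynamics describes barriers below the chemical potential and tunneling theory describes barriers above it, but both fail where the softening takes place. Here we solve the Bogoliubov problem in this region for a miscible quasi-one-dimensional mixture, in the Thomas-Fermi limit of a small effective Planck constant $\varepsilon$. We prove that there are two sharp critical barrier heights, one for each soft mode, and that both increase with the anharmonicity of the trap. When they are distinct, each frequency vanishes with exponent $1/4$, and the transition is rounded over a window of width $\varepsilon$. There the squared frequency equals $\varepsilon^{1/2}F(s)$ times an explicit amplitude, where $s$ is the scaled barrier height. The function $F$ is the same for both modes and for all masses and couplings. We determine both of its tails, and also treat coinciding critical heights. Above the transition the frequencies are exponentially small but never zero.

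## I. INTRODUCTION

Two condensates joined through a potential barrier form a bosonic Josephson junction [1]. Because the barrier is tunable, a single experiment can pass from hydrodynamic flow over it to tunneling through it [2,3]. The lowest collective mode records this passage: it begins as a dipole oscillation and ends as a Josephson plasma oscillation.

For one species, this evolution has been studied with the Bogoliubov equations and with two-mode models [4–7]. Analytical results exist on either side of the crossover. For high barriers, Dalfovo, Pitaevskii, and Stringari matched a WKB tail to the Painlevé II profile of the condensate edge [8]. Zapata, Sols, and Leggett expressed the Josephson coupling through the integral of the inverse density [9], which also enters Leggett's bound on the superfluid fraction [10]. Their WKB frequency is proportional to $e^{-S/2}/\sqrt{\tanh(S/2)}$, with $S$ the tunneling action, and diverges when the barrier top descends to the chemical potential. The hydrodynamic estimate vanishes at the same point [2]. The region in between has been described numerically [2,3]. Rigorous descriptions of the Thomas-Fermi edge, for one species [11,12] and for two [13,14], assume that the density vanishes linearly. This assumption fails at the moment the cloud splits.

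For mixtures, Kaur and Suthar [15] found that the barrier softens both dipole modes of the miscible phase. They interpreted the result as two additional Goldstone modes beyond a critical barrier, which in their computations grows with anharmonicity. The critical value was read from numerical spectra, and their variational frequencies depart from those spectra near it. The location of the transition and the law of the softening were left open.

In this work we determine both for the model of Ref. [15], with unequal masses, trap frequencies, and couplings. The main result is the crossover law (24), which gives the leading term of each soft frequency throughout the critical window. To our knowledge it is new even for one species. Section II develops the required estimates and constructs the scaling function. Section III states and proves the main theorem and discusses its consequences. Section IV concludes.

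## II. THEORY AND METHODS

### A. Model and Bogoliubov theory

We measure length in units of the barrier width $\sigma$, time in units of $1/\omega_x$, and energy in units of $m_1\omega_x^2\sigma^2$. Here $\omega_x$ is the axial trap frequency of one species and $m_1$ its mass. The Gross-Pitaevskii equations become

$$
i\varepsilon\,\partial_t\psi_k=\Big[-\frac{\varepsilon^2}{2m_k}\partial_x^2+V_k+\sum_{j=1}^2 g_{kj}|\psi_j|^2\Big]\psi_k,\qquad \int|\psi_k|^2dx=N_k, \tag{1}
$$

$$
V_k(x)=\frac{\nu_k}{2}\,(x^2+\Omega x^4)+Ue^{-2x^2}, \tag{2}
$$

with $\varepsilon=(a_{\rm osc}/\sigma)^2$, $\nu_k>0$, and $U,\Omega\ge0$. The Thomas-Fermi limit is $\varepsilon\to0$ at fixed values of the other scaled parameters. It describes a cloud and a barrier that are both wide compared with the oscillator length $a_{\rm osc}$.

We write $\bar k=3-k$, $G=(g_{kj})$, and $\mathbf 1=(1,1)^T$, and assume

$$
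0\le g_{12}<g_{kk}\min(1,\nu_{\bar k}/\nu_k),\qquad k=1,2. \tag{3}
$$

Then $G$ is positive definite, and $G^{-1}\mathbf 1$ and $G^{-1}\nu$ have positive entries. Both miscible mixtures of Ref. [15] satisfy Eq. (3). We omit the noncondensate density of the Popov approximation.

The energy is strictly convex in the densities, so the ground state $\phi_k>0$ is unique and even. With $n_k=\phi_k^2$ and $P_k=\mu_k-V_k$, it obeys

$$
\frac{\varepsilon^2}{2m_k}\phi_k''=W_k\phi_k,\qquad W=Gn-P. \tag{4}
$$

Let $\Phi={\rm diag}(\phi_k)$, $L_-={\rm diag}(-\varepsilon^2\partial_x^2/2m_k+W_k)$, and $L_+=L_-+2\Phi G\Phi$. The Bogoliubov-de Gennes equations read $L_+L_-(u+v)=\varepsilon^2\omega^2(u+v)$. The operator $L_-$ is nonnegative, with kernel spanned by $(\phi_1,0)$ and $(0,\phi_2)$, and $L_+$ is strictly positive. Hence there are exactly two zero modes for every $\varepsilon$ and $U$.

By parity we work on $x\ge0$, and from now on integrals without limits are over this half-line. Put $u+v=\Phi\theta$. The values $\omega^2$ are then the min-max values of $D(\theta)/X(\theta)$, where

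$$
\begin{aligned}
D(\theta)&=\sum_k\frac1{m_k}\int n_k\theta_k'^2,\qquad
Q(h)=\frac{\varepsilon^2}{4}D(h)+\int (nh)\cdot G(nh),\\
X(\theta)&=2\langle\Phi\theta,L_+^{-1}\Phi\theta\rangle=\max_h\Big[2\int\theta\cdot nh-Q(h)\Big].
\end{aligned} \tag{5}
$$

Here $(nh)_k=n_kh_k$ is a density fluctuation. Odd modes have $\theta(0)=h(0)=0$, and even modes have no boundary condition. We denote the two lowest odd frequencies by $\omega_1\le\omega_2$.

Below, $K$ and $c$ are positive constants independent of $\varepsilon$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $cg\le f\le Kg$.

### B. Thomas-Fermi profiles and critical barriers

The Thomas-Fermi density [16] is $\rho(x)=R(P(x))$, where $R(p)$ is the unique solution of $g_{kk}R_k=(p_k-g_{12}R_{\bar k})_+$. Checking the four possible sign patterns gives

$$
\rho_k=(r_k)_+,\qquad r_k=\min\big[P_k/g_{kk},\,(G^{-1}P)_k\big],\qquad w_k:=(G\rho-P)_k\asymp(-r_k)_+. \tag{6}
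$$

By Eq. (3), $r_k$ is a concave function of $x^2$. Species $k$ therefore occupies a single interval $(a_k,b_k)$ of the half-line, with $a_k=0$ exactly when $r_k(0)\ge0$. Fix a point $\xi_k$ inside this interval. Concavity gives

$$
|r_k(x)|\ge c\,|x^2-e^2|, \tag{7}
$$

where the edge $e$ is $a_k$ for $x\le\xi_k$ and $b_k$ for $x\ge\xi_k$.

Let $\mathcal L_{12}$ be the length of the overlap of the two intervals, and $\mathcal L_k$ the length occupied by species $k$ alone. Since each $r_k$ has finitely many zeros, $\int\rho$ is a $C^1$ function of $(\mu,U,\Omega)$. Its derivative in $\mu$ is the positive definite capacitance matrix

$$
C=\int R'(P(x))\,dx=\mathcal L_{12}\,G^{-1}+{\rm diag}(\mathcal L_k/g_{kk}). \tag{8}
$$

Moreover $\int\rho$ is the gradient of a convex function of $\mu$. Hence the conditions $2\int\rho_k=N_k$ fix unique chemical potentials $\mu^{\rm TF}$, which are $C^1$ in the parameters.

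**Lemma 1.** *At fixed $N_1,N_2$, the Thomas-Fermi value $r_k(0)$ vanishes at exactly one barrier height $U_k$. It is positive for $U<U_k$ and negative for $U>U_k$. Each $U_k$ increases strictly with $\Omega$.*

*Proof.* For $U=0$, $r_k$ decreases with $x$, so $r_k(0)>0$. If $r_k(0)\ge0$, then $r_k(x)\ge cU(1-e^{-2x^2})-K(x^2+x^4)$, which contradicts the normalization for large $U$. It remains to show that, at a zero of $r_k(0)$, each branch attaining the minimum in Eq. (6) has a negative derivative when $U$ is raised or $\Omega$ is lowered.

Both variations have the form $\delta P=\delta p+f(x)z$, where $p=P(0)$ and $(f,z)$ is $(1-e^{-2x^2},\mathbf 1)$ or $(x^4/2,\nu)$. In each case $f$ increases from $f(0)=0$, and $z$ and $G^{-1}z$ have positive entries. The condition $\int\delta\rho=0$ gives $C\,\delta p=-\int fR'(P)z$. The right side has negative entries and $C^{-1}$ has nonnegative entries, so $\delta p_k<0$. This settles the first branch, and both branches if $g_{12}=0$.

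Now let $g_{12}>0$ and $r_k(0)=(G^{-1}p)_k=0$. Then $p_k\ge0$ forces $r_{\bar k}(0)\ge0$, so $a_1=a_2=0$. Suppose that $(G^{-1}\delta p)_k\ge0$. On $(0,b)$, with $b=\min(b_1,b_2)$, we have $\delta\rho=G^{-1}\delta p+fG^{-1}z$, so $\delta\rho_k>0$ there. Since $\int\delta\rho_k=0$, we must have $b_k>b$. Then $\delta\rho_{\bar k}$ is increasing on $(0,b)$ with zero integral, so $\delta\rho_{\bar k}(b^-)>0$. For $b<x<b_k$,

$$
g_{kk}\delta\rho_k(x)=\delta P_k(x)>\delta P_k(b)=g_{kk}\delta\rho_k(b^-)+g_{12}\delta\rho_{\bar k}(b^-)>0 .
$$

This contradicts $\int\delta\rho_k=0$. ∎

From now on we label the species so that $U_1\le U_2$.

### C. Ground state beyond the Thomas-Fermi approximation

We work along sequences $\varepsilon\to0$ on which $(U,N_1,N_2)$ converges, with positive limiting $N_k$. By compactness, the resulting estimates are uniform for bounded $U$. The point $\xi_k$ is fixed inside the limiting interval. In this subsection, $P,r,\rho,w,a_k,b_k$ are computed with the exact chemical potentials of Eq. (4).

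#### 1. Local estimate

**Lemma 2.** *For all $x$ and $\ell>0$,*

$$
|n(x)-R(P(x))|\le K\Big(\sup_{|y-x|\le\ell}|P(y)-P(x)|+\varepsilon^2/\ell^2\Big),
$$

*where $K$ depends only on $G$ and the masses.*

*Proof.* First let $\phi>0$ solve the scalar equation $(\varepsilon^2/2m)\phi''=(g\phi^2-q(y))\phi$ on $|y|\le t$. Define

$$
g\overline\phi^{\,2}=(\max q)_++\frac{6\varepsilon^2t^2}{m(t^2-y^2)^2},\qquad
g\underline\phi^{\,2}=\Big(\min q-\frac{\pi^2\varepsilon^2}{8mt^2}\Big)_+\cos^2\frac{\pi y}{2t}.
$$

Since $\overline\phi''/\overline\phi\le12t^2/(t^2-y^2)^2$, these are a supersolution and a subsolution. If $\phi/\overline\phi$ or $\underline\phi/\phi$ had a maximum above 1, it would be interior, and comparing second derivatives there would give a contradiction. Thus

$$
(\min q)_+-\frac{6\varepsilon^2}{mt^2}\le g\phi(0)^2\le(\max q)_++\frac{6\varepsilon^2}{mt^2}. \tag{9}
$$

Apply this to each species, with $q=P_k-g_{12}n_{\bar k}$. Let $M$ be the supremum in the lemma, and let

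$$
E(t)=\max_k\sup_{|y-x|\le t}\sqrt{g_{kk}}\,|n_k(y)-R_k(P(x))| .
$$

For $t<t'\le\ell$ we obtain

$$
E(t)\le\vartheta E(t')+K\big[M+\varepsilon^2/(t'-t)^2\big],\qquad\vartheta=g_{12}/\sqrt{g_{11}g_{22}}<1 .
$$

Iterate along $t_i=\ell(1-\gamma^i)$ with $\vartheta<\gamma^2<1$, as in Ref. [17]. The resulting geometric series converges and gives the claim. ∎

We have $\mu_k\ge0$, and Lemma 2 together with the normalization bounds $\mu_k$ from above. Hence $W_k\ge1$ beyond some fixed $x_\infty$, where $\phi_k$ decays like $e^{-c(x-x_\infty)/\varepsilon}$. For bounded $x$ we use $|P'|\le K|x|$ and choose

$$
\ell(x)=\min\{\varepsilon^{1/2},(\varepsilon^2/|x|)^{1/3}\},\qquad \eta(x)=\varepsilon^2/\ell(x)^2=\max\{\varepsilon,(\varepsilon|x|)^{2/3}\}.
$$

Lemma 2 then gives

$$
|n-\rho|+|W-w|\le K\eta(x). \tag{10}
$$

In particular $\int|n-\rho|\to0$, and so $\mu-\mu^{\rm TF}\to0$.

We will often use the following *Riccati bound*. If $\phi>0$ and $|\phi''/\phi|\le K\ell^{-2}$ on an interval, then $|\phi'/\phi|\le K'/\ell$ at distance at least $\ell$ from its ends. Otherwise $v=\phi'/\phi$, which obeys $v'\le K\ell^{-2}-v^2$, would blow up inside the interval.

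#### 2. Edges and tails

Let $e$ be an edge of species $k$, and put $\ell=\ell(e)$, $\eta=\eta(e)$. If $x\ge0$ and $|x-e|\ge\ell$, then $\max\{\eta(x),\eta\}\le\ell(x+e)$, as one checks separately for $e\le\varepsilon^{1/2}$ and $e>\varepsilon^{1/2}$. Choose a large constant $A$. For $x$ on the same side of $\xi_k$ as $e$ and $|x-e|\ge A\ell$, Eqs. (7) and (10) give

$$
n_k\asymp\rho_k\ge\eta(x)\ \ \text{inside }(a_k,b_k),\qquad W_k\ge c\eta\ \ \text{outside}. \tag{11}
$$

For $|x-e|\le3A\ell$ we have $|W_k|\le K\eta$. The Riccati bound therefore extends $n_k\ge c\eta$ from the occupied side to the whole layer $|x-e|\le2A\ell$. Define

$$
J_k=\big[(a_k-2A\ell(a_k))_+,\ b_k+2A\ell(b_k)\big].
$$

Since $\ell^2\le\eta$, we have $n_k\ge c\,{\rm dist}(x,\partial J_k)^2$ on $J_k$. Hardy's inequality on each side of $\xi_k$ yields

$$
\int_{J_k}\theta_k^2\le KD(\theta)\qquad\text{if }\theta_k(\xi_k)=0. \tag{12}
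$$

Next let $T$ be a component of $[0,\infty)\setminus J_k$, with adjacent edge $e$. Let $Y\subset J_k$ be the interval $A\ell\le|x-e|\le2A\ell$ next to $T$. On $Y$ we have $n_k\asymp\eta$. For any $f$, Eq. (4) implies

$$
\frac{\varepsilon^2}{2m_k}\int n_kf'^2-\int W_kn_kf^2=\frac{\varepsilon^2}{2m_k}\int\big((\phi_kf)'\big)^2\ge0 .
$$

Replace $f$ by $\chi f$, where $\chi=1$ on $T$ and $\chi$ falls linearly to zero across $Y$. Equation (11) then gives

$$
\int_Tn_kf^2\le K\Big(\ell^2\int n_kf'^2+\eta\int_Yf^2\Big). \tag{13}
$$

Taking $f=1$ and $f=h_k$, and using $Q(h)\ge\varepsilon^2D(h)/4+c\int|nh|^2$, we find

$$
\int_Tn_k\le K\eta\ell,\qquad \int_Tn_kh_k^2\le\frac{K}{\eta}Q(h),\qquad \Big(\int_Tn_k|h_k|\Big)^2\le K\ell\,Q(h). \tag{14}
$$

#### 3. Chemical potentials

The critical window will have width $\varepsilon$, so $\mu$ is needed to higher accuracy than that.

**Lemma 3.** $\mu-\mu^{\rm TF}=O(\varepsilon^{4/3}|\ln\varepsilon|)$.

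*Proof.* Since $C$ is invertible, it suffices to prove this bound for $\int(n-\rho)$. Remove the four layers $|x-e|\le2A\ell(e)$. By Eq. (10), each contributes at most $K\eta\ell\le K\varepsilon^{4/3}$. At most five intervals remain. On such an interval $Z$, an absent species contributes $O(\varepsilon^{4/3})$ by Eq. (14). A present species satisfies $[G(n-\rho)]_k=W_k$. It is therefore enough to bound

$$
\int_ZW_k=\frac{\varepsilon^2}{2m_k}\Big([v]_{\partial Z}+\int_Zv^2\Big),\qquad v=\phi_k'/\phi_k,
$$

for each present species.

Fix $x\in Z$, abbreviate $\rho=\rho_k(x)$, and put $\lambda=\varepsilon/\sqrt\rho\le\ell(x)$. Within distance $\lambda$ of $x$, Eq. (10) gives $|\phi_k-\sqrt\rho|\le K\eta(x)/\sqrt\rho$ and $|\phi_k''|\le K\eta(x)\sqrt\rho/\varepsilon^2$. Taylor's formula then gives $|\phi_k'(x)|\le K\eta(x)/\varepsilon$, that is, $|v|\le K\eta(x)/(\varepsilon\sqrt\rho)$.

The boundary term is thus $O(\varepsilon\sqrt{\eta})=O(\varepsilon^{4/3})$. Outside the layers $x+e\ge\varepsilon^{1/2}$, so $\eta(x)^2\le K\varepsilon^{4/3}(x+e)$. By Eq. (7), $\varepsilon^2v^2\le K\varepsilon^{4/3}/|x-e|$, and the integral of this is $O(\varepsilon^{4/3}|\ln\varepsilon|)$. ∎

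### D. Reduction to two coupled Josephson modes

Following Refs. [9,10], we introduce

$$
I_k=\int_0^{\xi_k}\frac{dx}{n_k},\qquad \Lambda={\rm diag}(m_kI_k). \tag{15}
$$

The matrix $\Lambda$ plays the role of an inductance. The next result justifies the corresponding circuit picture uniformly in the barrier height.

**Lemma 4.** *Let $\tau_1\ge\tau_2$ be the eigenvalues of $\Lambda C$. Then*

$$
\omega_j^{-2}=(1+o(1))\,\tau_j+O(1),\qquad j=1,2. \tag{16}
$$

*All other nonzero frequencies are at least $c$.*

*Proof.* Suppose $\theta_k(\xi_k)=0$ for both $k$. On $J_k$, the Cauchy-Schwarz inequality and Eq. (12) give $(\int_{J_k}\theta_kn_kh_k)^2\le KD(\theta)Q(h)$. On a tail $T$, Eqs. (13) and (14) give

$$
\Big(\int_Tn_k|\theta_kh_k|\Big)^2\le K\Big(\frac{\ell^2}{\eta}D(\theta)+\int_Y\theta_k^2\Big)Q(h)\le KD(\theta)Q(h).
$$

Hence

$$
X(\theta)\le KD(\theta)\qquad\text{whenever }\theta_1(\xi_1)=\theta_2(\xi_2)=0. \tag{17}
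$$

This subspace has codimension two, so the third min-max value is at least $1/K$ in each parity sector. In the even sector the first two values are the zero modes. This proves the last claim.

In the odd sector, use $D$ as the squared norm. The orthogonal complement of the subspace in Eq. (17) is spanned by $\Theta_1$ and $\Theta_2$. Here $\Theta_k$ has only a $k$th component, equal to $I_k^{-1}\int_0^{\min(x,\xi_k)}dy/n_k$, and $D(\Theta_k)=1/(m_kI_k)$. Let $\Pi$ project onto their span.

Write $X(\theta)=\|B\theta\|^2$ with $B=\sqrt2L_+^{-1/2}\Phi$. The numbers $\omega^{-2}$ are the nonzero eigenvalues of $BB^*=B\Pi B^*+B(1-\Pi)B^*$. The second term is nonnegative and has norm at most $K$. Weyl's inequalities give

$$
\hat\tau_j\le\omega_j^{-2}\le\hat\tau_j+K, \tag{18}
$$

where $\hat\tau_j$ are the eigenvalues of $\Lambda\hat C$ and $\hat C_{kj}=\langle B\Theta_k,B\Theta_j\rangle$. The matrix $\hat C$ is bounded, because $|\Theta_k|\le1$ and $(\int|nh|)^2\le KQ(h)$ by Eq. (14).

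Pass to a subsequence on which each $I_k$ is bounded or tends to infinity. Let $\theta=\alpha_1\Theta_1+\alpha_2\Theta_2$, with $\alpha_k=0$ if $I_k$ is bounded. Then $\theta_k\to\alpha_k$ boundedly on the limiting interval $(a_k,b_k)$. We claim that $X(\theta)\to\alpha\cdot C\alpha$.

For the upper bound, the maximizer in Eq. (5) has $Q(h)=X(\theta)\le K$. Along a subsequence, $nh$ therefore has a weak $L^2$ limit $\delta$. By Eq. (14) the tails contribute $o(1)$, and $\delta_k$ vanishes outside $(a_k,b_k)$. Weak lower semicontinuity gives

$$
\limsup X(\theta)\le\int(2\alpha\cdot\delta-\delta\cdot G\delta).
$$

Maximizing pointwise over $\delta$ with these supports gives $\alpha\cdot C\alpha$. For the lower bound, insert in Eq. (5) fixed smooth functions $h_k$ compactly supported in $(a_k,b_k)$. Then $\varepsilon^2D(h)\to0$, and the functions $\rho_kh_k$ are dense in $L^2(a_k,b_k)$. This proves the claim.

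If both $I_k$ diverge, then $\hat C\to C$, so $\hat\tau_j\sim\tau_j$. If only $I_k$ diverges, then $\hat\tau_1\sim m_kI_kC_{kk}\sim\tau_1$, while $\hat\tau_2$ and $\tau_2$ are bounded. If neither diverges, all four numbers are bounded. In each case Eq. (16) follows from Eq. (18). ∎

### E. The scaling function

The neck of the condensate will be described by the nonlinear Weber equation

$$
\Psi''=(\Psi^2-y^2-s)\Psi,\qquad y\in\mathbb R. \tag{19}
$$

The following lemma combines the identity of Brezis and Oswald [18] with a blow-up argument of Keller-Osserman type [19].

**Lemma 5.** *For continuous $q(y)$, the system $\Psi_k''/2m_k=(G\Psi^2-q)_k\Psi_k$ has at most one positive solution on $\mathbb R$. In the scalar case, every positive subsolution on $\mathbb R$ lies below every positive supersolution.*

*Proof.* For two solutions put $\delta_k=\Psi_k^2-\tilde\Psi_k^2$, $\varsigma_k=\ln(\Psi_k/\tilde\Psi_k)$, and $H=\sum_k\delta_k\varsigma_k'/2m_k$. Differentiation gives

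$$
H'=\delta\cdot G\delta+\sum_k(\Psi_k^2+\tilde\Psi_k^2)\,\varsigma_k'^2/2m_k .
$$

Since $|\delta_k|\le|\delta_k|^{1/2}(\Psi_k^2+\tilde\Psi_k^2)^{1/2}$, we have $|H|\le K(H')^{3/4}$. A function with $H'\ge c|H|^{4/3}$ blows up in one direction unless it vanishes identically. Thus $H\equiv0$ and $\delta\equiv0$. For the scalar comparison, replace $\delta$ by $\delta_+$. The same differential inequality then holds almost everywhere. ∎

The function $\sqrt{y^2+a}$ is a supersolution of Eq. (19) if $a>0$ and $1/a\le a-s$. A small cosine bump placed at large $y$ is a subsolution below it. Hence Eq. (19) has a positive solution $\Psi_s$, which by Lemma 5 is unique and even. By Eq. (9), $\Psi_s\sim|y|$ at infinity. We define

$$
F(s)=\Big(\int_0^\infty\frac{dy}{\Psi_s(y)^2}\Big)^{-1}. \tag{20}
$$

**Lemma 6.** *The function $F$ is positive, continuous, and strictly increasing. It satisfies $0.47<F(0)<0.64$,*

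$$
\frac2\pi\sqrt{s}\le F(s)\le\frac2\pi\Big(\frac{s+\sqrt{s^2+4}}{2}\Big)^{1/2}\qquad(s\ge0), \tag{21}
$$

$$
F(s)\sim\frac4\pi\sqrt{|s|}\;e^{-\pi|s|/2}\qquad(s\to-\infty). \tag{22}
$$

*Proof.* For $s<s'$, $\Psi_s$ is a subsolution of the equation for $s'$, which gives monotonicity. Continuity follows from uniqueness and the local compactness provided by Eq. (9) and the Riccati bound. Equation (21) follows from the supersolution above and the subsolution $\sqrt{y^2+s}$.

At $s=0$, take the function equal to $(y_1^2+y^2)/2y_1$ for $|y|\le y_1=8^{1/4}$ and to $|y|$ elsewhere. It is a $C^1$ subsolution, and it gives $F(0)\ge2y_1/(4+\pi)>0.47$.

For Eq. (22) we make the matching of Refs. [8,9] rigorous. Put $s=-y_0^2$, $\lambda=(2y_0)^{1/3}$, $t=\lambda(y_0-y)$, and $\Psi_s=\sqrt2\lambda f(t)$. Then

$$
f''=(2f^2+t-t^2/\lambda^4)f .
$$

By Eq. (9) and the Riccati bound, subsequences converge locally to a positive solution of $f''=tf+2f^3$ on $\mathbb R$. Hastings and McLeod [20] proved that this equation has a positive solution on $\mathbb R$ with

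$$
f(t)\sim{\rm Ai}(t)\sim\frac{e^{-2t^{3/2}/3}}{2\sqrt\pi\,t^{1/4}}\qquad(t\to+\infty).
$$

By Lemma 5, it is the limit.

Fix a large $t_0$ and consider $0\le y\le y_0-t_0/\lambda$. Set $p=(y_0^2-y^2)^{1/2}$, $\zeta=\int_0^yp$, and $Z=\sqrt p\,\Psi_s$. Since $p^2\ge\lambda^2t/2$, comparison with $\cosh(\lambda y/\sqrt2)$ gives $\Psi_s\le K\lambda e^{-t/\sqrt2}$. The function $Z$ satisfies $Z_{\zeta\zeta}=(1+\Delta)Z$ and $Z_\zeta(0)=0$, with

$$
\int|\Delta|\,d\zeta\le\int\Big(\frac{\Psi_s^2}{p}+p^{-1/2}\big|(p^{-1/2})''\big|\Big)dy\le Kt_0^{-3/2}.
$$

The associated Volterra equation gives $Z=Z(0)\cosh\zeta\,[1+O(t_0^{-3/2})]$.

At $t=t_0$ we have $p\sim\lambda\sqrt{t_0}$ and $\zeta=\pi y_0^2/4-2t_0^{3/2}/3+o(1)$. Equate the two expressions for $\Psi_s$ there, and let first $y_0$ and then $t_0$ tend to infinity. The result is

$$
Z(0)^2\sim\frac{4y_0}{\pi}\,e^{-\pi y_0^2/2}.
$$

On the interval considered, $\int dy/\Psi_s^2=\int d\zeta/Z^2\sim Z(0)^{-2}$ in the same limit. The rest of the half-line contributes $O(\lambda)$ at fixed $t_0$, by the convergence of $f$ and Eq. (9). This is negligible, and Eq. (22) follows. ∎

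## III. RESULTS AND DISCUSSIONS

### A. Barrier-induced mode softening in the miscible phase

All constants in this section are computed from the Thomas-Fermi profile with $\mu=\mu^{\rm TF}$. Suppose first that $U_1<U_2$. At $U=U_j$, define

$$
\begin{aligned}
g_1^*&=g_{11}-g_{12}^2/g_{22}, & C_1^*&=C_{11}, & \kappa_1&=\big[G^{-1}(2U_1\mathbf 1-\nu/2)\big]_1,\\
g_2^*&=g_{22}, & C_2^*&=C_{22}-C_{12}^2/C_{11}, & \kappa_2&=(2U_2-\nu_2/2)/g_{22},
\end{aligned}
$$

and $\beta_j=-\partial_Ur_j(0)$. Near the center and near the threshold, $r_j(x)\simeq\beta_j(U_j-U)+\kappa_jx^2$. The proof of Lemma 1 gives $\beta_j>0$, and Eq. (7) gives $\kappa_j>0$. The neck length and the scaled barrier height are

$$
d_j=\Big(\frac{\varepsilon^2}{2m_jg_j^*\kappa_j}\Big)^{1/4},\qquad s_j=\frac{\beta_j(U_j-U)}{\kappa_jd_j^2}. \tag{23}
$$

Thus $d_j\propto\varepsilon^{1/2}$ and $s_j\propto(U_j-U)/\varepsilon$.

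**Theorem.** *Assume Eq. (3) and let $\varepsilon\to0$.*

*(i) At fixed $U$, the frequency $\omega_j>0$ tends to zero if and only if $U\ge U_j$, for $j=1,2$. All other nonzero frequencies stay bounded away from zero.*

*(ii) Let $U_1<U_2$, and let $U\to U_j$ in any way that keeps $s_j$ bounded below. Then*

$$
\boxed{\ \omega_j^2\sim\frac{\kappa_jd_j}{m_jC_j^*}\,F(s_j)\ } \tag{24}
$$

*(iii) Let $(U,N_1,N_2)$ tend to a point where $U=U_1=U_2$, with $P(0)/\varepsilon\to t\in\mathbb R^2$. Then the system*

$$
\frac{\Psi_k''}{2m_k}=\big[G\Psi^2-t-(2U\mathbf 1-\nu/2)\,y^2\big]_k\Psi_k \tag{25}
$$

*has a unique positive solution on $\mathbb R$. With $F_k=(\int_0^\infty\Psi_k^{-2}dy)^{-1}$, the numbers $\omega_j^2/\sqrt\varepsilon$ tend to the eigenvalues of ${\rm diag}(F_k/m_k)\,C^{-1}$.*

*(iv) Put $S_k=2\int_0^{a_k}\sqrt{2m_kw_k}\,dx$. At fixed $U$,*

$$
\varepsilon\ln\omega_1\to-\tfrac12\max_kS_k\quad(U>U_1),\qquad \varepsilon\ln\omega_2\to-\tfrac12\min_kS_k\quad(U>U_2). \tag{26}
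$$

*Proof.* By Lemma 4 it is enough to find the asymptotics of $I_1$ and $I_2$. Note that $\tau_1\asymp\max_kI_k$ and $\tau_2\asymp\min_kI_k$.

*Part (i).* If $U<U_k$, then $n_k\ge c$ on $[0,\xi_k]$, so $I_k$ is bounded. If $U\ge U_k$, then $\rho_k\le Kx^2$, and Fatou's lemma gives $I_k\to\infty$.

*Part (iv).* The function $v=\varepsilon\phi_k'/\phi_k$ obeys $\varepsilon v'+v^2=2m_kW_k$, and it is bounded on $[0,\xi_k]$ by the Riccati bound. Rescale by $\varepsilon$ around a fixed point $x$. Every limit is a bounded solution on $\mathbb R$ of $v'+v^2=2m_kw_k(x)$.

If $w_k(x)=0$, the only such solution is $v=0$. If $0<x<a_k$, then $v\ge0$, because $v(0)=0$ and $W_k>0$ on compact subsets of $[0,a_k)$. The only nonnegative solution is the constant $\sqrt{2m_kw_k(x)}$.

Thus $v\to\sqrt{2m_kw_k}$ boundedly. Integration gives $\varepsilon\ln n_k(x)\to-2\int_x^{\xi_k}\sqrt{2m_kw_k}$ uniformly on $[0,\xi_k]$, and hence

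$$
\varepsilon\ln I_k\to S_k. \tag{27}
$$

This holds along any sequence with convergent $U$, and it proves Eq. (26).

*Part (ii).* We show that

$$
I_j\sim\frac{1}{\kappa_jd_jF(s_j)}. \tag{28}
$$

By passing to subsequences, we may assume that $s_j$ tends to a finite $s$ or to $+\infty$. Lemma 3 shows that the exact chemical potentials change $r_j$ only by $o(\varepsilon)$.

Suppose that $s_j\to s$. Near $x=0$, Eq. (4) can be written as

$$
W_j=g_j^*(n_j-r_j)+E_j,\qquad E_1=\frac{g_{12}}{g_{22}}W_2,\qquad E_2=g_{12}n_1 .
$$

Indeed, at the first threshold species 2 is present at the center and $r_1=(G^{-1}P)_1$. At the second, species 1 is absent there and $r_2=P_2/g_{22}$. Set $x=d_jy$ and $n_j=\kappa_jd_j^2\Psi^2$. Then

$$
\Psi''=\Big(\Psi^2-y^2-s+o(1)+\frac{E_j}{g_j^*\kappa_jd_j^2}\Big)\Psi,
$$

where $o(1)$ is locally uniform in $y$.

The last term tends to zero weakly. For $j=2$, we have $W_1\ge c$ near the center, so $n_1$ is exponentially small. For $j=1$, Eq. (10) shows that $W_2/\varepsilon$ is locally bounded in $y$. It equals a constant times $\partial_y^2\phi_2/\phi_2$, and $\phi_2$ converges locally uniformly to a positive constant. Hence $\partial_y^2\phi_2$ is locally bounded and tends to zero weakly, and so does $W_2/\varepsilon$.

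By Eqs. (10) and (11) and the Riccati bound, $\Psi$, $1/\Psi$, and $\Psi''$ are locally bounded. Every subsequential limit is thus a positive solution of Eq. (19), and by Lemma 5 it is $\Psi_s$. Also $a_j=O(\varepsilon^{1/2})$, so Eqs. (7) and (11) give $\Psi^2\ge cy^2$ for $K\le y\le\xi_j/d_j$. Dominated convergence in $\kappa_jd_jI_j=\int_0^{\xi_j/d_j}dy/\Psi^2$ proves Eq. (28).

Suppose now that $s_j\to+\infty$. Then $r_j(0)\sim\beta_j(U_j-U)$ is much larger than $\varepsilon$. Concavity gives $\rho_j\ge c\,(r_j(0)+x^2)$ on $[0,\xi_j]$, so Eq. (10) implies

$$
\sup_{[0,\xi_j]}|n_j/\rho_j-1|\le K\big(\varepsilon/r_j(0)\big)^{2/3}\to0 .
$$

Substituting $x=\sqrt{r_j(0)}\,y$ gives $I_j\sim\pi/\big(2\sqrt{\kappa_jr_j(0)}\big)$. By Eq. (21), this is again Eq. (28).

At the first threshold $I_2$ is bounded, so $\tau_1\sim m_1I_1C_{11}$. At the second, Eq. (27) gives $I_1/I_2\to\infty$, so $\tau_2\sim m_2I_2\det C/C_{11}$. Equations (16) and (28) now yield Eq. (24).

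*Part (iii).* Set $x=\sqrt\varepsilon\,y$ and $n_k=\varepsilon\Psi_k^2$. By Lemma 3, $P/\varepsilon\to t+(2U\mathbf 1-\nu/2)y^2$ locally uniformly. The compactness argument of part (ii) applies to both species and produces a positive solution of Eq. (25), which is unique by Lemma 5. The same domination gives $\sqrt\varepsilon\,I_k\to1/F_k$, and Eq. (16) completes the proof. ∎

Equation (24) describes the transition from both sides. For $\varepsilon\ll U_j-U\ll1$, Eq. (21) turns it into the critical law

$$
\omega_j\sim\Big(\frac{2\sqrt{\beta_j\kappa_j}}{\pi m_jC_j^*}\Big)^{1/2}(U_j-U)^{1/4}. \tag{29}
$$

This is the value obtained by formally inserting the Thomas-Fermi density into the integral of Ref. [9], and the theorem establishes its range of validity. At $U=U_j$ the frequency is proportional to $\varepsilon^{1/4}$. On the far side of the window it decays according to Eq. (22). The additional Goldstone modes of Ref. [15] are therefore zero modes only in the limit $\varepsilon\to0$.

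### B. Single-species condensate

The case $g_{12}=0$ contains the single-species problem. In laboratory units, let $U_0$ be the barrier height, $m\omega_b^2=-V''(0)$ the curvature of the barrier top, $a_b=\sqrt{\hbar/m\omega_b}$, and $L$ the full length of the cloud at threshold. Equation (24) becomes

$$
\omega^2\sim\omega_b^2\,\frac{a_b}{L}\,F\!\Big(\frac{2(\mu-U_0)}{\hbar\omega_b}\Big). \tag{30}
$$

The interaction enters only through $\mu$ and $L$. At $U_0=\mu$, the hydrodynamic estimate is zero and the WKB estimate is infinite. Lemma 6 instead places the limiting ratio of $\omega$ to $\omega_b\sqrt{a_b/L}$ between $0.68$ and $0.80$.

### C. Interspecies interaction and anharmonicity

Let $U_1<U_2$ and $g_{12}>0$. At the first threshold, $P(0)=G\rho(0)$ has two positive entries. The first mode therefore softens while the barrier is still *below both chemical potentials*, because species 2 helps to expel species 1 from the center. The second threshold obeys the familiar condition $U_2=\mu_2$.

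The reduced problem $\Lambda^{-1}\alpha=\omega^2C\alpha$ also indicates how the atoms move, since the population imbalances are proportional to $C\alpha$. At the first threshold this vector is proportional to $(C_{11},C_{12})$. As $C_{12}<0$, the two species oscillate out of phase. At the second threshold it is proportional to $(0,1)$, so only species 2 crosses the barrier.

For equal traps, $\nu_1=\nu_2=\nu_0$, each threshold solves one scalar equation. Label the species so that $(g_{11}-g_{12})N_1\le(g_{22}-g_{12})N_2$. Direct substitution shows that the Thomas-Fermi profile is given by

$$
\rho_1=\frac{g_{22}-g_{12}}{\det G}\,(\mathcal E_1-V)_+,\qquad g_{12}\rho_1+g_{22}\rho_2=(\mathcal E_2-V)_+,
$$

with constants $\mathcal E_1\le\mathcal E_2$. Species $k$ splits when $\mathcal E_k=U$. Define

$$
\mathcal A(U)=\int_{-\infty}^{\infty}\Big[U(1-e^{-2x^2})-\frac{\nu_0}{2}(x^2+\Omega x^4)\Big]_+dx .
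$$

Then

$$
\mathcal A(U_1)=\frac{N_1\det G}{g_{22}-g_{12}},\qquad \mathcal A(U_2)=g_{12}N_1+g_{22}N_2 . \tag{31}
$$

The thresholds coincide exactly when $(g_{11}-g_{12})N_1=(g_{22}-g_{12})N_2$, so a common critical barrier requires fine tuning. For a fully symmetric mixture, part (iii) gives the ratio $\omega_1/\omega_2\to\sqrt{(g_{11}-g_{12})/(g_{11}+g_{12})}$ throughout the window.

Finally, Lemma 1 proves that both critical heights increase with $\Omega$, for equal or unequal traps. This establishes, in the Thomas-Fermi limit, the trend found numerically in Ref. [15].

## IV. CONCLUSIONS

We have shown that the barrier-induced softening of a miscible two-species condensate consists of two sharp transitions in the Thomas-Fermi limit. When they are distinct, both have exponent $1/4$, and both are rounded by the same function $F$, defined by the parameter-free equation (19). The masses, couplings, and trap enter only through explicit scale factors. When the transitions coincide, the coupled system (25) takes the place of that equation.

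These results are asymptotic statements within zero-temperature Bogoliubov theory, and we have not derived a rate of convergence. We make no quantitative comparison with the spectra of Ref. [15], which were computed for modest atom numbers. The immiscible phase is not covered, since the proofs use the positivity of $G$. Equations (24) and (30) predict that spectra taken at different atom numbers and barrier widths collapse onto one curve as the Thomas-Fermi regime is approached, which could be tested in tunable quasi-one-dimensional junctions.
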